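\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CBB}{\mathrm{CBB}(0)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{On the Six-Point Conjecture\\ for Spaces of Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove a conjecture of Lebedeva and Petrunin by exhibiting a six-point metric space which satisfies every graph comparison valid in all Alexandrov spaces of nonnegative curvature, but which violates a new quadratic inequality and therefore embeds in none of these spaces.
\end{abstract}

\section{Introduction}

An Alexandrov space of nonnegative curvature, or $\CBB$ space, is a complete length space in which the three model angles formed at any point by any three other points add up to at most $2\pi$. Its dimension may be infinite. The problem of describing the finite subsets of such spaces goes back to Gromov \cite[$1.19_+$]{G}. Necessary conditions were found by Lang and Schroeder~\cite{LS} and Sturm~\cite{S}, and were strengthened by Alexander, Kapovitch and Petrunin~\cite{AKP1}. Lebedeva and Petrunin~\cite{LP3} proved that the Lang--Schroeder--Sturm inequalities characterize the five-point subsets. For six points these inequalities are not sufficient (see \cite[Section~10]{LP4}).

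Lebedeva, Petrunin and Zolotov~\cite{LPZ} introduced a larger family of conditions, the graph comparisons defined below. They proved that the comparisons for two six-vertex trees, called $2(2)$ and $3(1)$, hold in complete manifolds of nonnegative curvature. Lebedeva and Petrunin then asked whether statement~(I) below is true \cite[Question~6.3]{LP1}. Statements (II) and (III) are two natural ways to repair it, should it fail.
\begin{itemize}
\item[(I)] A six-point metric space embeds isometrically in a $\CBB$ space if it satisfies the $5$-tree, $2(2)$-tree and $3(1)$-tree comparisons.
\item[(II)] The same is true with these three trees replaced by some finite list of trees.
\item[(III)] The same is true with these three trees replaced by all the graphs whose comparison holds in every $\CBB$ space.
\end{itemize}

In their recent paper~\cite{LP4}, Lebedeva and Petrunin characterize the finite subsets of $\CBB$ spaces by an infinite, algorithmically generated sequence of inequalities, and they retain (I) as the conjectural answer for six points. For nonpositive curvature, six-point inequalities which do not follow from five-point conditions were found by Toyoda~\cite{T}. Here we prove that (I), (II) and (III) are all false, and one explicit family of metric spaces serves for all three. We do not propose a characterization to replace~(I).

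The definitions are as follows. Let $\Gamma$ be a finite simple graph and $(X,d)$ a metric space. A \emph{labeling} is a map $f$, not necessarily injective, from the vertices of $\Gamma$ to $X$. A \emph{model} of $f$ is a map $u\mapsto\tilde u$ from the vertices of $\Gamma$ to a Hilbert space such that
\begin{align*}
|\tilde u-\tilde v|&\le d(f(u),f(v))\quad\text{if $u$ and $v$ are adjacent},\\
|\tilde u-\tilde v|&\ge d(f(u),f(v))\quad\text{otherwise}.
\end{align*}
The space $X$ satisfies the \emph{$\Gamma$-comparison} if every labeling has a model. For trees, \cite{LPZ} asks for equality on the edges, and our models for trees will have this property. The $5$-tree is the star with five leaves. The $m(n)$-tree consists of two adjacent vertices carrying $m$ and $n$ leaves respectively.

We call $\Gamma$ \emph{admissible} if every $\CBB$ space satisfies the $\Gamma$-comparison. Induced subgraphs of an admissible graph are admissible, since a labeling of a subgraph can be extended arbitrarily.

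\section{The case of six points}

For $0\le\varepsilon\le 1/5$, let $X_\varepsilon$ consist of two \emph{outer} points $a$, $b$ and four \emph{inner} points $x_i$, $i\in\Z/4\Z$, with distances
\begin{gather*}
d(x_i,x_{i+1})=\sqrt5,\qquad d(x_i,x_{i+2})=2,\qquad d(a,b)=\sqrt{37+\varepsilon},\\
d(a,x_i)=\begin{cases}2,& i\text{ even},\\ 4.1,& i\text{ odd},\end{cases}
\qquad
d(b,x_i)=\begin{cases}4.1,& i\text{ even},\\ 2,& i\text{ odd}.\end{cases}
\end{gather*}
The only triangle inequalities which are not obvious are $4.1\le 2+\sqrt5$ and $\sqrt{37+\varepsilon}\le 6.1$, and both hold. We will also need the inequality
\begin{equation}\label{acute}
d(y,y')^2\le d(y,c)^2+d(c,y')^2\qquad\text{for } c\in\{a,b\},\quad y,y'\in X_\varepsilon .
\end{equation}
It is trivial if $y$ or $y'$ equals $c$. If one of them is the other outer point, it holds because $d(a,b)$ is the diameter. If both are inner, it holds because $5\le 4+4$.

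The following picture motivates these numbers. Consider the plane zigzag with vertices $(n,0)$ for even $n$ and $(n,2)$ for odd $n$, and label its $n$th vertex by $x_n$. Hang a copy of $a$ at distance $2$ below each lower vertex, and erect a copy of $b$ at distance $2$ above each upper vertex. Neighboring copies of $a$ and $b$ are at distance $\sqrt{37}$. On a bounded piece of the zigzag, all these distances can be increased by fanning out the vertical segments. The next theorem shows that this is impossible once the zigzag closes up into a quadrilateral.

\begin{theorem}\label{ineq}
Let $a,b,x_0,x_1,x_2,x_3$ be points of a $\CBB$ space, with indices taken modulo~$4$. Put $c_i=a$ for even $i$ and $c_i=b$ for odd $i$. Then
\begin{equation}\label{six}
4d(a,b)^2+d(x_0,x_2)^2+d(x_1,x_3)^2\le 6\sum_{i=0}^3 d(x_i,c_i)^2+3\sum_{i=0}^3 d(x_i,x_{i+1})^2 .
\end{equation}
\end{theorem}

\begin{proof}
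We use the following standard facts, see~\cite{AKP2}. Every $\CBB$ space embeds isometrically in a geodesic one, its ultrapower, so we may assume that the space is geodesic. If geodesics of lengths $r$ and $s$ leave a point at angle $\theta$, then the squared distance between their other ends is at most $r^2+s^2-2rs\cos\theta$ (hinge comparison). The three angles between three geodesics leaving a point add up to at most $2\pi$.

Fix geodesics $[x_ic_i]$ and $[x_ix_{i+1}]$, and denote their lengths by $r_i$ and $s_i$. For $y,y'$ among $c_i,x_{i-1},x_{i+1}$, put $\langle y,y'\rangle_i=d(x_i,y)\,d(x_i,y')\cos\theta$, where $\theta$ is the angle at $x_i$ between the chosen geodesics. If one of the two lengths vanishes, the value is $0$. Define
\begin{align*}
\alpha_i&=2r_i^2+2r_{i+1}^2+s_i^2-2\langle c_i,x_{i+1}\rangle_i-2\langle c_{i+1},x_i\rangle_{i+1}-d(a,b)^2,\\
\beta_i&=s_{i-1}^2+s_i^2-2\langle x_{i-1},x_{i+1}\rangle_i-d(x_{i-1},x_{i+1})^2,\\
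\gamma_i&=4r_i^2+s_{i-1}^2+s_i^2+4\langle c_i,x_{i-1}\rangle_i+4\langle c_i,x_{i+1}\rangle_i+2\langle x_{i-1},x_{i+1}\rangle_i .
\end{align*}
We claim that these twelve quantities are nonnegative.

If $m$ is the midpoint of $[x_ix_{i+1}]$, then $d(a,b)^2\le 2d(c_i,m)^2+2d(m,c_{i+1})^2$. Hinge comparison at $x_i$ and $x_{i+1}$ turns this into $\alpha_i\ge0$. The inequality $\beta_i\ge0$ is hinge comparison at $x_i$. If one of $r_i,s_{i-1},s_i$ vanishes, then $\gamma_i\ge0$ is clear. Otherwise, increase the three angles appearing in $\gamma_i$, keeping each at most $\pi$, until their sum is $2\pi$. This does not increase $\gamma_i$, and the result is the squared norm of a sum of three plane vectors of lengths $2r_i,s_{i-1},s_i$. Hence $\gamma_i\ge0$.

In the sum $\sum_i\bigl(\alpha_i+\frac12\beta_i+\frac12\gamma_i\bigr)$ all the products $\langle\cdot,\cdot\rangle_i$ cancel. What remains is the right side of \eqref{six} minus its left side.
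\end{proof}

\begin{corollary}\label{noembed}
If $\varepsilon>0$, then $X_\varepsilon$ does not embed isometrically in any $\CBB$ space.
\end{corollary}

\begin{proof}
For $X_\varepsilon$, the left side of \eqref{six} is $156+4\varepsilon$ and the right side is $6\cdot16+3\cdot20=156$.
\end{proof}

\section{A construction on the covering tree}

Throughout this section, $\Gamma$ is a finite connected graph with a labeling $f$ in $X_\varepsilon$. A vertex is called inner or outer according to its label. For an inner vertex $u$, write $f(u)=x_{i(u)}$, and let $\ell(u)\in\{0,1\}$ be the parity of $i(u)$. Let $\Gamma^\circ$ be the subgraph induced on the inner vertices.

The map $u\mapsto i(u)$ is a labeling of $\Gamma^\circ$ in the circle $\R/4\Z$. Suppose that it has a model $u\mapsto\xi_u$ in a Euclidean space $E$. We call $\xi$ a \emph{circle model}. An inner vertex is \emph{exposed} if it has an outer neighbor. Two exposed vertices $u,v$ are \emph{linked} if they lie in the same component of $\Gamma^\circ$ and $|\xi_u-\xi_v|\le1$. The classes of the equivalence relation generated by links are called \emph{clusters}.

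Let $T$ be the universal covering tree of $\Gamma$. Every function on the vertices of $\Gamma$, such as $f$, $i$, $\ell$ or $\xi$, will also be regarded as a function on the corresponding vertices of $T$.

\begin{proposition}\label{main}
Let $\rho\ge5$ and $0\le\varepsilon\le 1/(25\rho^2)$. Suppose that there is a circle model under which the image of each cluster has diameter at most $\rho-1$. Then there is a map $F$ from the vertices of $T$ to a Hilbert space such that
\begin{itemize}
\item[\rm(i)] the distances $|F(u)-F(v)|$ are invariant under deck transformations;
\item[\rm(ii)] $|F(u)-F(v)|=d(f(u),f(v))$ if $u$ and $v$ are adjacent in $T$;
\item[\rm(iii)] $|F(u)-F(v)|\ge d(f(u),f(v))$ if the images of $u$ and $v$ in $\Gamma$ are not adjacent.
\end{itemize}
\end{proposition}

We begin with the analogue of the horizontal coordinate of the zigzag. Let $S$ be a component of the subgraph of $T$ induced on the inner vertices. An edge $uv$ of $S$ is called \emph{null} if $i(v)=i(u)$, \emph{long} if $i(v)=i(u)+2$, and a \emph{step} otherwise. Note that $\xi_u=\xi_v$ on a null edge. A step is \emph{taut} if $|\xi_v-\xi_u|=1$ and \emph{slack} if $|\xi_v-\xi_u|<1$. To a step traversed from $u$ to $v$ we assign the unit vector
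\[
w(u,v)=\Bigl(\xi_v-\xi_u,\ \bigl(\ell(v)-\ell(u)\bigr)\sqrt{1-|\xi_v-\xi_u|^2}\Bigr)\in E\oplus\R ,
\]
so that $w(v,u)=-w(u,v)$. The direction from $u$ to $v$ is \emph{forward} if $i(v)=i(u)+1$.

Deleting the long edges and the slack steps splits $S$ into subtrees, which we call \emph{cells}. We divide the non-null edges into \emph{classes}. Each long edge and each slack step forms a class by itself. Two taut steps belong to the same class if they lie in the same cell and have the same forward vector $w$. Thus every class $c$ of steps has a well-defined forward vector $w_c$.

Take orthonormal vectors $e_c$, one for each class, all orthogonal to $E\oplus\R$. Since $S$ is a tree, we can define a map $z$ on its vertices, up to translation, by
\[
z(v)-z(u)=\begin{cases}
0&\text{on a null edge},\\
2e_c&\text{on a long edge of class $c$, oriented arbitrarily},\\
(w_c+e_c)/\sqrt2&\text{on a forward step of class $c$}.
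\end{cases}
\]

\begin{lemma}\label{horizontal}
Let $u,v$ be vertices of $S$, and put $\Delta=z(v)-z(u)$.
\begin{itemize}
\item[\rm(a)] Either $\Delta=0$ or $|\Delta|\ge1$.
\item[\rm(b)] If $i(v)=i(u)+2$ and the images of $u,v$ in $\Gamma$ are not adjacent, then $|\Delta|\ge2$.
\item[\rm(c)] If $\ell(u)=0$ and $\ell(v)=1$, then either $|\Delta|^2\ge3/2$, or
\[
|\Delta|=1,\qquad |\xi_v-\xi_u|\le1,\qquad \bigl\langle\Delta,(\xi_v-\xi_u,1)\bigr\rangle\ge 1/\sqrt2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If the path from $u$ to $v$ contains a long edge, then $|\Delta|\ge2$ and all three assertions hold. Assume that it does not. Let $n_c$ be the number of steps of class $c$ which the path traverses forward, minus the number which it traverses backward. Put $N=\sum n_c^2$ and $W=\sum n_cw_c$. Then
\[
\sqrt2\,\Delta=W+\sum n_ce_c,\qquad 2|\Delta|^2=|W|^2+N,\qquad \sum n_c\equiv i(v)-i(u)\pmod 4 .
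\]
In particular $N\equiv\ell(v)-\ell(u)\pmod 2$. The $E$-component of $W$ is $\xi_v-\xi_u$. Each slack step on the path contributes its own coefficient $n_c=\pm1$.

(a) If $N=0$, then $\Delta=0$. If $N=1$, then $|W|=1$ and $|\Delta|=1$. If $N\ge2$, then $|\Delta|\ge1$.

(b) Since $\xi$ is a model, $|W|\ge|\xi_v-\xi_u|\ge2$. The number $N$ is even and nonzero, so it suffices to exclude $N=2$. In that case the congruence modulo $4$ gives $W=\pm(w_c+w_{c'})$, where $c\ne c'$ are the two classes with nonzero coefficients. The $E$-component of $W$ has norm at least $2$, so $w_c=w_{c'}$ and this vector lies in $E$. Both classes are therefore taut, and the path contains no slack step. It thus lies in a single cell, which forces $c=c'$, a contradiction.

(c) Here $N$ is odd, and $N\ge3$ gives $|\Delta|^2\ge3/2$. Suppose that $N=1$. Then $|\Delta|=|W|=1$, and $t=|\xi_v-\xi_u|\le1$. We claim that
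\begin{equation}\label{W}
W=\bigl(\xi_v-\xi_u,\ \sqrt{1-t^2}\bigr).
\end{equation}
Only the sign of the last coordinate is in question. If the class with $n_c\ne0$ is taut, that coordinate is zero. Otherwise the path contains exactly one slack step, and the parts of the path before and after it lie in different cells. The classes met in the first part are not met again, and their coefficients vanish. So the first part ends at a vertex $u'$ with $i(u')=i(u)$, and the slack step is traversed from $\ell=0$ to $\ell=1$. This proves \eqref{W}. Consequently
\[
\sqrt2\,\bigl\langle\Delta,(\xi_v-\xi_u,1)\bigr\rangle=t^2+\sqrt{1-t^2}\ge1 .\qedhere
\]
\end{proof}

Next we attach the outer vertices, under the hypotheses of Proposition~\ref{main}. Choose a base vertex $o$ in each cluster. For each vertex $u$ of that cluster put
\[
\eta_u=\lambda\,\bigl(\xi_u-\xi_o,\ \ell(u)\bigr)\in E\oplus\R,\qquad\text{where}\quad\lambda=\frac1{20\rho^2}.
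\]
These vectors will do the fanning out. They satisfy $|\eta_u|\le\kappa$, where $\kappa=\lambda\rho=1/(20\rho)\le 0.01$.

Let $B$ be the subtree of $T$ formed by $S$ and its outer neighbors. Each outer vertex $g$ of $B$ has exactly one neighbor $u$ in $S$. We call $g$ \emph{near} if $d(f(g),f(u))=2$, and \emph{far} if this distance is $4.1$. Put $\sigma=-1$ if $f(g)=a$, and $\sigma=1$ if $f(g)=b$. We add one more orthogonal coordinate, the \emph{height}, and define
\[
F_B(u)=\bigl(z(u),\,2\ell(u)\bigr)\quad(u\in S),\qquad
F_B(g)=F_B(u)+\begin{cases}
\bigl(\eta_u,\ \sigma\sqrt{4-|\eta_u|^2}\bigr)&\text{if $g$ is near},\\[2pt]
(0,\ 4.1\,\sigma)&\text{if $g$ is far}.
\end{cases}
\]
Under $F_B$, the length of every edge of $B$ equals the distance between the labels of its ends.

\begin{lemma}\label{block}
Let $g,v$ be vertices of $B$, with $g$ outer. Then $|F_B(g)-F_B(v)|\ge d(f(g),f(v))$.
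\end{lemma}

\begin{proof}
Write $D=|F_B(g)-F_B(v)|^2$, and let $u$ be the neighbor of $g$ in $S$. Since $\sqrt{4-\kappa^2}\ge2-\kappa^2/2$, the heights of the outer vertices are as follows:
\[
\begin{array}{c|cc}
&\text{near}&\text{far}\\ \hline
\text{label }a&\le-2+\kappa^2/2&-2.1\\
\text{label }b&\ge4-\kappa^2/2&4.1
\end{array}
\]

Suppose first that $v$ is inner and $f(g)=a$. If $g$ is far, then the difference of heights is $2.1$ for $\ell(v)=0$ and $4.1$ for $\ell(v)=1$, which is enough. If $g$ is near, then $\ell(u)=0$. Put $\Delta=z(v)-z(u)$. For $\ell(v)=0$, Lemma~\ref{horizontal}(a) gives
\[
D=4+|\Delta|^2-2\langle\Delta,\eta_u\rangle\ge4+|\Delta|\bigl(|\Delta|-2\kappa\bigr)\ge4 .
\]
For $\ell(v)=1$, Lemma~\ref{horizontal}(c) gives $|\Delta|\ge1$, and so
\[
D\ge(1-\kappa)^2+(4-\kappa^2/2)^2>16.9>4.1^2 .
\]
If $v$ is inner and $f(g)=b$, the same estimates apply with the two values of $\ell$ exchanged.

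Now suppose that $v$ is outer. We may assume that $f(g)=a$ and $f(v)=b$. If one of the two vertices is far, then $D\ge(6.1-\kappa^2/2)^2>37.2>37+\varepsilon$. If both are near, let $u'$ be the neighbor of $v$ in $S$, and put $\Delta=z(u')-z(u)$. Then $\ell(u)=0$, $\ell(u')=1$ and
\[
D\ge(6-\kappa^2)^2+|\Delta+\eta_{u'}-\eta_u|^2\ge36-12\kappa^2+|\Delta+\eta_{u'}-\eta_u|^2 .
\]
If $|\Delta|^2\ge3/2$, the last term exceeds $1.2^2$, and $D>37.4$. Otherwise the second alternative of Lemma~\ref{horizontal}(c) holds. The images of $u$ and $u'$ in $\Gamma$ are then linked, so $\eta_{u'}-\eta_u=\lambda(\xi_{u'}-\xi_u,1)$. Therefore
\[
D\ge36-12\kappa^2+1+\sqrt2\,\lambda=37+\Bigl(\frac{\sqrt2}{20}-\frac3{100}\Bigr)\frac1{\rho^2}\ge37+\frac1{25\rho^2}\ge37+\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By a \emph{block} we mean either one of the subtrees $B$ above or an edge of $T$ joining two outer vertices. For a block of the second kind, let $F_B$ send its ends to two points of a line, at the same distance as their labels. Every edge of $T$ lies in exactly one block.

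Place the target spaces of the maps $F_B$ in mutually orthogonal subspaces of a Hilbert space. Define $F$, up to translation, by requiring that $F(v)-F(u)=F_B(v)-F_B(u)$ for every edge $uv$ of every block $B$. Then (ii) holds.

Deck transformations preserve $f$, $\xi$ and $\eta$, and they permute blocks, cells and classes. The orientations chosen on the long edges do not affect distances. Hence (i) holds.

To prove (iii), cut the path from $u$ to $v$ at all of its outer interior vertices. Denote the ends of the pieces by $u=v_0,v_1,\dots,v_n=v$. Each piece lies in a block. Since $T$ is a tree, different pieces lie in different blocks. Thus
\[
|F(u)-F(v)|^2=\sum_{j=1}^n|F(v_{j-1})-F(v_j)|^2 .
\]
If the path contains an outer vertex, then every piece has an outer end. By Lemma~\ref{block} and (ii), the sum is at least $\sum_j d(f(v_{j-1}),f(v_j))^2$. The vertices $v_1,\dots,v_{n-1}$ are outer, so repeated use of \eqref{acute} shows that this is at least $d(f(u),f(v))^2$.

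If the path contains no outer vertex, then $u$ and $v$ lie in one component $S$. For $i(v)=i(u)$ there is nothing to prove, and for $i(v)=i(u)+2$ we apply Lemma~\ref{horizontal}(b). In the remaining case the heights differ by $2$, and Lemma~\ref{horizontal}(c) gives $|F(u)-F(v)|^2\ge 1+4=5$.
\end{proof}

\section{Disproof of statements (I) and (II)}

A tree is its own universal cover, so for a tree the map $F$ of Proposition~\ref{main} is already a model. It remains to find a circle model with small clusters.

\begin{theorem}\label{trees}
Let $k\ge5$ and $0\le\varepsilon\le1/(25k^2)$. Then $X_\varepsilon$ satisfies the comparison for every tree with at most $k$ leaves.
\end{theorem}

\begin{proof}
Let $\Gamma$ be such a tree, with any labeling in $X_\varepsilon$. Since $\Gamma^\circ$ is a forest, we can choose integers $\xi_u\equiv i(u)\pmod4$ so that, on each edge, $|\xi_u-\xi_v|$ equals the distance between $i(u)$ and $i(v)$ in $\R/4\Z$. The projection $\R\to\R/4\Z$ does not increase distances, so $\xi$ is a circle model.

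The branches of $\Gamma$ which leave a given component of $\Gamma^\circ$ are disjoint, and each contains a leaf. The component therefore has at most $k$ exposed vertices, and the image of each cluster has diameter at most $k-1$. Now apply Proposition~\ref{main} with $\rho=k$.
\end{proof}

\begin{corollary}
Statements {\rm(I)} and {\rm(II)} are false. The space $X_{1/625}$ is a counterexample to~{\rm(I)}.
\end{corollary}

\begin{proof}
Given a finite list of trees, choose $k\ge5$ so that each has at most $k$ leaves, and put $\varepsilon=1/(25k^2)$. Then apply Theorem~\ref{trees} and Corollary~\ref{noembed}. For the three trees in (I) we can take $k=5$.
\end{proof}

\section{Disproof of statement (III)}

To treat all admissible graphs with a single $\varepsilon$, we need a bound on the clusters which does not depend on the graph. We obtain it by testing the graph on a circle and on a cone.

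A set $S$ of vertices is called \emph{connected} if it induces a connected subgraph, and $d_S$ then denotes the path metric of that subgraph. If all vertices of a connected set have the same label, they coincide in every model. This device for merging vertices is also used in~\cite{LP2}.

\begin{lemma}\label{circle}
Let $S$ and $U$ be disjoint connected sets in an admissible graph. If each of the vertices $u,v\in S$ has a neighbor in $U$, then $d_S(u,v)\le2$.
\end{lemma}

\begin{proof}
Let $u=u_0,\dots,u_n=v$ be a shortest path in $S$, and suppose that $n\ge3$. Label $u_j$ by $j\in\R/4\Z$, and label all other vertices by $0$. The vertices $u_{j-1}$ and $u_{j+1}$ are not adjacent, so a model satisfies $|\tilde u_j-\tilde u_{j+1}|\le1$ and $|\tilde u_{j-1}-\tilde u_{j+1}|\ge2$. The points $\tilde u_j$ are therefore equally spaced along a line, and $|\tilde u_0-\tilde u_n|=n$. On the other hand, all vertices of $U$ are sent to $\tilde u_0$. One of them is adjacent to $u_n$, and the circle has diameter $2$. Hence $n\le2$, a contradiction.
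\end{proof}

The next lemma is an explicit instance of the argument by which Lebedeva, Petrunin and Zolotov~\cite{LPZ} showed that the $4(1)$-tree comparison forces convexity of tangent injectivity loci.

\begin{lemma}\label{cone}
There are points $q,p_0,\dots,p_5$ in a $\CBB$ space with the following property. They cannot be mapped to a Hilbert space so that none of the distances
\[
p_0p_1,\quad p_0p_2,\quad p_0p_3,\quad p_0p_4,\quad p_0q,\quad qp_5
\]
increases and none of the distances
\[
p_1p_2,\quad p_3p_4,\quad p_2p_4,\quad qp_2,\quad qp_4,\quad p_5p_1,\quad p_5p_3
\]
decreases.
\end{lemma}

\begin{proof}
Remove the open first quadrant from the plane, and identify $(s,0)$ with $(0,s)$ for $s\ge0$. The result is a cone of total angle $3\pi/2$, which is a $\CBB$ space. Take
\begin{gather*}
q=(3,-1),\qquad p_0=(-2,-2),\qquad p_1=(4,-2),\qquad p_2=(-3,-2),\\
p_3=(-2,4),\qquad p_4=(-2,-3),\qquad p_5=(-3,-1).
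\end{gather*}
Measure polar angles in $[\pi/2,2\pi]$. Two points whose polar angles differ by at most $3\pi/4$ are at their Euclidean distance. This covers every pair listed except $qp_5$, for which $q$ must first be rotated by $\pi/2$ to $(1,3)$. The squared distances in the two lists are thus
\[
36,\ 1,\ 36,\ 1,\ 26,\ 32\qquad\text{and}\qquad 49,\ 49,\ 2,\ 37,\ 29,\ 50,\ 26 .
\]

Suppose that a map as in the statement exists, and take $\tilde p_0=0$. Equality in the triangle inequality gives unit vectors $e,e'$ with
\[
\tilde p_1=6e,\qquad \tilde p_2=-e,\qquad \tilde p_3=6e',\qquad \tilde p_4=-e' .
\]
The condition on $p_2p_4$ gives $\langle e,e'\rangle\le0$. Since $|\tilde q|^2\le26$, the conditions on $qp_2$ and $qp_4$ give $\langle\tilde q,e\rangle\ge5$ and $\langle\tilde q,e'\rangle\ge1$. Hence
\[
0\le|\tilde q-5e-e'|^2\le|\tilde q|^2-26\le0 .
\]
So $\tilde q=\frac56\tilde p_1+\frac16\tilde p_3$ and $|\tilde q|^2=26$. It follows that
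\[
46\le\tfrac56|\tilde p_5-\tilde p_1|^2+\tfrac16|\tilde p_5-\tilde p_3|^2=|\tilde p_5-\tilde q|^2+10\le42,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{balls}
Let $S$ be a connected set in an admissible graph. Then the vertices of $S$ which have a neighbor outside $S$ are covered by at most four closed $d_S$-balls of radius $4$.
\end{lemma}

\begin{proof}
If not, there are five such vertices $u_1,\dots,u_5$ at mutual $d_S$-distances at least $5$. Let $g_j\notin S$ be a neighbor of $u_j$, and let $N_j$ be the set of neighbors of $g_j$ in $S$. By Lemma~\ref{circle}, $N_j$ lies within distance $2$ of $u_j$. So the sets $N_j$ are disjoint, and the vertices $g_j$ are distinct. No two of them are adjacent, for otherwise Lemma~\ref{circle} would apply with $U=\{g_j,g_k\}$.

Let $S'$ be a minimal connected subset of $S$ which meets all five sets $N_j$. Let $v$ be a leaf of a spanning tree of $S'$. Then $S'\setminus\{v\}$ is connected, so by minimality it misses one of the sets, say $N_5$. Thus $v\in N_5$. It follows that $v$ is adjacent to none of $g_1,\dots,g_4$, and that each of these four vertices has a neighbor in $S'\setminus\{v\}$.

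Using the points of Lemma~\ref{cone}, label $v$ by $q$, each $g_j$ by $p_j$, and every other vertex by $p_0$. A model sends $S'\setminus\{v\}$ to a single point. This point, together with $\tilde v,\tilde g_1,\dots,\tilde g_5$, contradicts Lemma~\ref{cone}.
\end{proof}

We will also use the well-known fact that quotients of Hilbert space are nonnegatively curved (compare~\cite{LPZ}). More precisely, let a group $G$ act by isometries on a Hilbert space $H$, and let $Z$ be the metric space associated with the pseudometric $\inf_{\varphi\in G}|y-\varphi y'|$. Straight segments show that $Z$ is a length space. It is complete, because a sufficiently fast Cauchy sequence lifts to a Cauchy sequence in $H$. Finally, given a point of $Z$ and three other points, lift the first point, and choose lifts of the others which nearly realize their distances from it. The mutual distances of the lifts are at least those in $Z$, and the three Euclidean angles add up to at most $2\pi$. Passing to the limit shows that $Z$ is a $\CBB$ space.

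\begin{theorem}\label{graphs}
Let $0<\varepsilon\le10^{-6}$. Then the six-point space $X_\varepsilon$ satisfies every graph comparison which holds in all $\CBB$ spaces, but it embeds isometrically in no $\CBB$ space. Consequently statement {\rm(III)} is false.
\end{theorem}

\begin{proof}
In view of Corollary~\ref{noembed}, we must find a model for an arbitrary labeling $f$ in $X_\varepsilon$ of an admissible graph $\Gamma$. We may assume that $\Gamma$ is connected, since models of the components can be placed far apart. The graph $\Gamma^\circ$ is admissible and the circle is a $\CBB$ space, so there is a circle model $\xi$.

By Lemma~\ref{balls}, the exposed vertices of a component of $\Gamma^\circ$ lie in at most four balls of radius~$4$. Every edge has length at most $2$ under $\xi$, so the image of each ball has diameter at most $16$. Join two vertices of a cluster by a chain of links. Follow the chain, and on reaching a ball jump to the last vertex of the chain in that ball. This takes at most four jumps and three links. The image of the cluster therefore has diameter at most $4\cdot16+3=67$.

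Since $25\cdot68^2<10^6$, Proposition~\ref{main} applies with $\rho=68$ and gives a map $F$. By (i), the deck group of $T$ acts by isometries on the closed affine hull of the image of $F$, and $F$ is equivariant. Let $Z$ be the quotient, which is a $\CBB$ space. Then $F$ descends to a labeling $f'$ of $\Gamma$ in $Z$. The distance between $f'(u)$ and $f'(v)$ is the infimum of $|F(\hat u)-F(\hat v)|$ over all lifts $\hat u,\hat v$ of $u,v$ to $T$. By (ii) and (iii),
\begin{align*}
d_Z(f'(u),f'(v))&\le d(f(u),f(v))\quad\text{if $u$ and $v$ are adjacent in $\Gamma$},\\
d_Z(f'(u),f'(v))&\ge d(f(u),f(v))\quad\text{otherwise}.
\end{align*}
As $\Gamma$ is admissible, $f'$ has a model. By these inequalities it is also a model of $f$.
\end{proof}

\end{document}
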